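\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A short proof of the domain variation formulas for superquadratic
Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bozorgnia, Kwon and Tu identified the vanishing discount limit for the
superquadratic viscous Hamilton--Jacobi equation with state constraints on
dilated domains, and they computed the one-sided derivatives of the additive
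eigenvalue under dilation. We give a short, self-contained proof of both
theorems. An exact scaling turns the change of domain into a change of
potential. The eigenvalue is convex in the potential, and one application of
the Hahn--Banach theorem supplies the Mather measures in both statements.
No discounted measures and no limits of measures are used.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\varepsilon>0$ and $p>2$, and let $H(x,\xi)=|\xi|^p-f(x)$. On a bounded
domain $\cO\subset\R^n$ with $\rC^2$ boundary, the state-constraint problem
with discount $\lambda>0$ is
\begin{equation}\tag{$\lambda,\cO$}
\begin{cases}
\lambda u+H(x,Du)-\varepsilon\Delta u\le 0 &\text{in }\cO,\\
\lambda u+H(x,Du)-\varepsilon\Delta u\ge 0 &\text{on }\overline{\cO}.
\end{cases}
\end{equation}
Sending $\lambda$ to zero leads to the ergodic problem
\begin{equation}\tag{$0,\cO$}
\begin{cases}
H(x,Du)-\varepsilon\Delta u\le c_{\cO} &\text{in }\cO,\\
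H(x,Du)-\varepsilon\Delta u\ge c_{\cO} &\text{on }\overline{\cO},
\end{cases}
\end{equation}
whose right-hand side is the additive eigenvalue
\begin{equation}\label{eq:c}
c_{\cO}=\inf\big\{a\in\R:\ H(x,Du)-\varepsilon\Delta u\le a\text{ in }\cO
\text{ for some }u\in\rC(\overline{\cO})\big\}.
\end{equation}
The inequalities are meant in the viscosity sense. It is classical that, for
$f\in\rC^1(\overline{\cO})$, the number $c_{\cO}$ is finite and
$(\lambda,\cO)$ has a unique solution in $\rC(\overline{\cO})$; see
\cite{LL}. These two facts give meaning to the statements below, and they are
all that we take from the theory of this equation.

Bozorgnia, Kwon and Tu \cite{BKT} determined how the discounted solution and
the eigenvalue respond to a dilation of the domain. The purpose of this note is
to prove their two main theorems in a simpler way.

\subsection{Assumptions and main results}
The hypotheses are those of \cite{BKT}. Let $\Omega$ be a domain as above.
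\begin{itemize}
\item[$(\mathcal A_1)$] $\Omega$ is star-shaped about the origin and, for some
$\kappa>0$, we have $B(0,\kappa)\subset\subset\Omega$ and
\begin{equation}\label{eq:geom}
\operatorname{dist}\big((1+r)\partial\Omega,\Ob\big)\ge\kappa r
\qquad\text{for all }r>0.
\end{equation}
Moreover $f\in\rC^1(\overline U)$ for a smooth bounded open set $U\supset\Ob$.
\item[$(\mathcal A_2)$] $\Omega_\lambda=(1+r(\lambda))\Omega\subset U$, where
$r$ is continuous, $r(0)=0$, and $r(\lambda)/\lambda\to\gamma\in\R$ as
$\lambda\to0^+$.
\end{itemize}
The Legendre transform of $H$ is
\[
L(x,v)=C_p|v|^q+f(x),\qquad q=\frac{p}{p-1},\qquad C_p=(p-1)p^{-q}.
\]
We put $\nabla L=(D_xL,D_vL)$ and $\langle\mu,\phi\rangle=\int\phi\,d\mu$. The
set $\cM(\Omega)$ of viscosity Mather measures on $\Ob\times\R^n$ is recalled
in Definition~\ref{def:M}.

\begin{thm}[{\cite[Theorem 1.1]{BKT}}]\label{thm:discount}
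Assume $(\mathcal A_1)$ and $(\mathcal A_2)$, and let
$u_\lambda\in\rC(\Ob_\lambda)$ solve $(\lambda,\Omega_\lambda)$.
\begin{itemize}
\item[$\mathrm{(i)}$] As $\lambda\to0^+$, the functions
$x\mapsto u_\lambda\big((1+r(\lambda))x\big)+\lambda^{-1}c_\Omega$ converge
uniformly on $\Ob$ to a solution $u^\gamma$ of $(0,\Omega)$.
\item[$\mathrm{(ii)}$] The limit $u^\gamma$ is the largest element of the set
$\cE^\gamma$ of subsolutions $w\in\rC(\Ob)$ of $(0,\Omega)$ that satisfy
\begin{equation}\label{eq:E}
\gamma\big\langle\mu,(-x,v)\cdot\nabla L(x,v)\big\rangle
+\langle\mu,w\rangle\le0\qquad\text{for all }\mu\in\cM(\Omega).
\end{equation}
In particular, it depends on $r$ only through $\gamma$.
\end{itemize}
\end{thm}

Since $u^\gamma$ is uniformly continuous, (i) implies that
$u_\lambda+\lambda^{-1}c_\Omega-u^\gamma\to0$ uniformly on
$\Ob\cap\Ob_\lambda$, that is, on all of $\Ob$ where $u_\lambda$ is defined.
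This is the form in which (i) appears in \cite{BKT}.

In the second theorem $\lambda$ is a dilation parameter of either sign.

\begin{thm}[{\cite[Theorem 1.2]{BKT}}]\label{thm:derivative}
Assume $(\mathcal A_1)$, and set $c(\lambda)=c_{(1+\lambda)\Omega}$ for small
$|\lambda|$. Both one-sided derivatives of $c$ at $0$ exist, and
\[
c'_+(0)=\max_{\mu\in\cM(\Omega)}\big\langle\mu,(-x,v)\cdot\nabla L(x,v)\big\rangle,
\qquad
c'_-(0)=\min_{\mu\in\cM(\Omega)}\big\langle\mu,(-x,v)\cdot\nabla L(x,v)\big\rangle.
\]
\end{thm}

The domains $(1+\lambda)\Omega$ also satisfy $(\mathcal A_1)$, so $c$ has
one-sided derivatives at every such $\lambda$.

\subsection{Contributions}
Only the proofs are new. The argument of \cite{BKT} applies the representation
formulas of \cite{IMT2}, which rest on a minimax theorem, to the discounted and
the ergodic problem on each dilated domain. The minimizing measures are then
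rescaled and passed to weak limits on the noncompact space $\Ob\times\R^n$,
against unbounded integrands. The argument also needs a comparison principle,
proved by doubling the variables, and a Lipschitz bound for $c$. Two
observations remove all of these steps.
\begin{itemize}
\item[(i)] The rescaling $s^{-2}u(sx)$ used in \cite{BKT} changes the balance
between $|Du|^p$ and $\varepsilon\Delta u$. The rescaling $s^{q-2}u(sx)$
preserves it, so a dilation only perturbs the potential. The eigenvalue is a
convex Lipschitz function of the potential, and Theorem~\ref{thm:derivative}
becomes the chain rule for this function.
\item[(ii)] Condition \eqref{eq:E} says that a directional derivative of the
same function is nonpositive. This yields one smooth function $\psi$,
independent of $\lambda$, such that mixing $w$ with a fraction $O(\lambda)$ of
$\psi$ gives an approximate subsolution of the discounted problem. The
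maximality of $u^\gamma$ then follows from the definition of a supersolution.
\end{itemize}

\subsection{Literature}
The description of the vanishing discount limit as a maximal subsolution is due
to Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}, and Step~2 in
Section~\ref{sec:discount} is the usual easy half of their argument. Ishii,
Mitake and Tran \cite{IMT1,IMT2} introduced viscosity Mather measures and
treated second-order equations on a fixed domain. For first-order equations on
changing domains, see Tu \cite{Tu} and Tu and Zhang \cite{TZ}. Ni and
Zavidovique \cite{NZ} recently proved the theorem of \cite{DFIZ} without
discounted measures. They work with first-order equations on closed manifolds
and take limits of time averages along calibrated curves. Another description
of discount limits by subsolutions, for deterministic control problems and
Shapley operators, is given in \cite{CGMQ}.

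Our tools are familiar. The exponent $2-q$ is the natural H\"older exponent of
the equation \cite{LL,CLP}. Dilating a subsolution on a star-shaped domain
comes from \cite{CL}, and sup-convolution followed by mollification is a
standard regularization for convex equations. Inf-max formulas for the
eigenvalue appear in \cite{CIPP,Gomes}, and in \cite{HT} for first-order
problems with state constraints. The view of minimizing measures as
subgradients of the critical value with respect to the potential goes back to
Ma\~n\'e \cite{Mane}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the scaling identity, a smoothing lemma and
the duality formula. Theorems~\ref{thm:discount} and~\ref{thm:derivative} are
proved, independently of each other, in Sections~\ref{sec:discount}
and~\ref{sec:derivative}. Section~\ref{sec:remarks} collects remarks that the
proofs do not use. The appendix reproves the known H\"older estimate that gives
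compactness in Section~\ref{sec:discount}.

\section{Preliminaries}\label{sec:prelim}

We assume $(\mathcal A_1)$ from now on. The norm $\|\cdot\|$ is the maximum
norm on $\Ob$, and $\rC^2(\Ob)$ consists of the functions that are $\rC^2$ near
$\Ob$. Set
\[
g=f+c_\Omega,\qquad F[u]=|Du|^p-\varepsilon\Delta u,\qquad G[u]=F[u]-g,\qquad
\alpha=2-q=\frac{p-2}{p-1}.
\]
For $u,h\in\rC(\Ob)$, the inequality $G[u]+h\ge0$ on $\Ob$ means that
$G[\varphi](x)+h(x)\ge0$ whenever $\varphi\in\rC^2(\Ob)$ and $u-\varphi$ has a
local minimum relative to $\Ob$ at $x\in\Ob$. The inequality $G[u]+h\le0$ in
$\Omega$ is defined in the same way, using local maxima at points of $\Omega$.

Star-shapedness gives $(1-t)\Ob\subset\Ob$ for $0<t<1$, and \eqref{eq:geom}
with $1+r=(1-t)^{-1}$ gives
$\operatorname{dist}(\partial\Omega,(1-t)\Ob)\ge\kappa t$. Hence
\begin{equation}\label{eq:ball}
B(y,\kappa t)\subset\Omega\qquad\text{for }y\in(1-t)\Ob,\quad 0<t<1.
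\end{equation}

\subsection{Scaling and smoothing}
For $s>0$ let $T_su(x)=s^{-\alpha}u(sx)$. Since $p(1-\alpha)=2-\alpha=q$, every
$\rC^2$ function $u$ satisfies $F[T_su](x)=s^qF[u](sx)$. For $s$ near $1$ this
reads
\begin{equation}\label{eq:scale}
G[T_su](x)+k_s(x)=s^q\,G[u](sx),\qquad\text{where}\quad k_s(x)=g(x)-s^qg(sx).
\end{equation}
The map $T_s$ is a bijection between test functions and preserves local
extrema, so these identities also transfer viscosity inequalities, in both
directions. As $g$ is $\rC^1$ near $\Ob$,
\begin{equation}\label{eq:k}
k_s=(s-1)k+o(|s-1|)\quad\text{in }\rC(\Ob),\qquad\text{where}\quad
k=-qg-x\cdot Dg .
\end{equation}

\begin{lem}\label{lem:smooth}
Let $u,h\in\rC(\Ob)$ satisfy $F[u]\le h$ in $\Omega$. For every $\eta>0$ there
is $\varphi\in\rC^2(\Ob)$ with $\|\varphi-u\|\le\eta$ and
$F[\varphi]\le h+\eta$ on $\Ob$.
\end{lem}

\begin{proof}
For $s<1$ the open set $\cO=s^{-1}\Omega$ contains $\Ob$ by \eqref{eq:ball},
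and $F[T_su]\le s^qh(s\,\cdot)$ in $\cO$. As $s\to1^-$, we have $T_su\to u$ and
$s^qh(s\,\cdot)\to h$ uniformly on $\Ob$. We may therefore assume that
$u,h\in\rC(\overline{\cO})$ and $F[u]\le h$ in $\cO$.

Fix an open set $V$ with $\Ob\subset V\subset\subset\cO$, and let
\[
u^\tau(x)=\max_{y\in\overline{\cO}}\Big(u(y)-\frac{|x-y|^2}{2\tau}\Big),
\qquad x\in V.
\]
Any maximizer $y$ satisfies $|y-x|\le C\sqrt\tau$, and a test function touching
$u^\tau$ from above at $x$ touches $u$ from above at $y$ after a translation.
Thus, for small $\tau$, we have $|u^\tau-u|\le\eta/2$ and
$F[u^\tau]\le h+\eta/2$ in $V$. Being semiconvex, $u^\tau$ is locally Lipschitz
and twice differentiable almost everywhere, and its distributional Laplacian is
the pointwise one plus a nonnegative measure (Alexandrov's theorem
\cite[Sections 6.3--6.4]{EG}). So the last inequality holds almost everywhere,
and then in distributions. For a standard mollifier $\rho$ with small enough
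support, Jensen's inequality gives
\[
F[\rho*u^\tau]\le\rho*|Du^\tau|^p-\varepsilon\Delta(\rho*u^\tau)
\le\rho*h+\eta/2\le h+\eta\qquad\text{on }\Ob,
\]
and $\|\rho*u^\tau-u\|\le\eta$. Take $\varphi=\rho*u^\tau$.
\end{proof}

The next estimate is due to Capuzzo Dolcetta, Leoni and Porretta \cite{CLP};
see also \cite{Barles}. A proof is included in Appendix~\ref{app}.

\begin{lem}\label{lem:holder}
For every $M>0$ there is $C$ such that each $u\in\rC(\Ob)$ with $F[u]\le M$ in
$\Omega$ satisfies $|u(x)-u(y)|\le C|x-y|^\alpha$ for all $x,y\in\Ob$.
\end{lem}

\subsection{The eigenvalue as a function of the potential}
For $h\in\rC(\Ob)$ define
\begin{equation}\label{eq:Lambda}
\begin{aligned}
\Lambda(h)&=\inf\big\{a\in\R:\ G[u]+h\le a\text{ in }\Omega
\text{ for some }u\in\rC(\Ob)\big\}\\
&=\inf_{\varphi\in\rC^2(\Ob)}\ \max_{\Ob}\big(G[\varphi]+h\big).
\end{aligned}
\end{equation}
The two infima agree by Lemma~\ref{lem:smooth}. The functional $\Lambda$ is
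nondecreasing, it commutes with the addition of constants, and $\Lambda(0)=0$
by \eqref{eq:c}. Therefore
\begin{equation}\label{eq:props}
\min h\le\Lambda(h)\le\max h,\qquad
|\Lambda(h_1)-\Lambda(h_2)|\le\|h_1-h_2\|.
\end{equation}
It is also convex, because the maximum in \eqref{eq:Lambda} is jointly convex
in $(\varphi,h)$.

\begin{defn}[\cite{IMT2,BKT}]\label{def:M}
For $\phi=tL+\chi$ with $t>0$ and $\chi\in\rC(\Ob)$, let
$H_\phi(x,\xi)=\sup_v(\xi\cdot v-\phi(x,v))$. The set $\cM(\Omega)$ consists of
the probability measures $\mu$ on $\Ob\times\R^n$ such that
$\langle\mu,L\rangle=-c_\Omega$, and $\langle\mu,\phi\rangle\ge0$ for every
such $\phi$ for which $H_\phi(x,Du)-\varepsilon\Delta u\le0$ in $\Omega$ has a
solution $u\in\rC(\Ob)$.
\end{defn}

Since $(-x,v)\cdot\nabla L=-x\cdot Df+qC_p|v|^q=k+q(L+c_\Omega)$, we have
\begin{equation}\label{eq:integrand}
\big\langle\mu,(-x,v)\cdot\nabla L(x,v)\big\rangle=\langle\mu,k\rangle
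\qquad\text{for all }\mu\in\cM(\Omega).
\end{equation}

\begin{prop}\label{prop:dual}
The set $\cM(\Omega)$ is nonempty, and for every $h\in\rC(\Ob)$,
\[
\max_{\mu\in\cM(\Omega)}\langle\mu,h\rangle
=\lim_{t\to0^+}\frac{\Lambda(th)}{t}\le\Lambda(h).
\]
\end{prop}

\begin{proof}
The functions $\phi$ in Definition~\ref{def:M} are those of the form
$\phi=t(L+c_\Omega-h)$ with $t>0$ and $h\in\rC(\Ob)$, and for them
$H_\phi(x,Du)-\varepsilon\Delta u=t\,(G[u/t]+h)$. If
$\langle\mu,L\rangle=-c_\Omega$, then
$\langle\mu,\phi\rangle=-t\langle\mu,h\rangle$. The second condition of the
definition thus asks that $\langle\mu,h\rangle\le0$ whenever $G[u]+h\le0$ is
solvable. Subtracting constants from $h$, we see that a probability measure
$\mu$ belongs to $\cM(\Omega)$ if and only if
\begin{equation}\label{eq:M}
\langle\mu,L\rangle=-c_\Omega\qquad\text{and}\qquad
\langle\mu,h\rangle\le\Lambda(h)\quad\text{for all }h\in\rC(\Ob).
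\end{equation}

As $\Lambda$ is convex and finite with $\Lambda(0)=0$, the directional
derivative $P(h)=\lim_{t\to0^+}\Lambda(th)/t$ exists, is sublinear in $h$, and
satisfies $P\le\Lambda$. Applying \eqref{eq:M} to $th$ gives
$\langle\mu,h\rangle\le P(h)$ for all $\mu\in\cM(\Omega)$.

Now fix $h_0\in\rC(\Ob)$. By the Hahn--Banach theorem there is a linear
functional $m\le P$ on $\rC(\Ob)$ with $m(h_0)=P(h_0)$. By \eqref{eq:props}
applied to $\pm h$, we have $\min h\le m(h)\le\max h$, so $m$ is a probability
measure on $\Ob$. Taking $\varphi=0$ in \eqref{eq:Lambda} shows that
$m(g)\le\Lambda(g)\le0$. Hence there is $v_0\in\R^n$ with $C_p|v_0|^q=-m(g)$.
Let $\mu$ be the product of $m$ and the Dirac mass at $v_0$. Then
$\langle\mu,L+c_\Omega\rangle=C_p|v_0|^q+m(g)=0$, so $\mu$ satisfies
\eqref{eq:M}, and $\langle\mu,h_0\rangle=P(h_0)$.
\end{proof}

\section{The vanishing discount limit}\label{sec:discount}

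For small $\lambda>0$ put
\[
s=1+r(\lambda),\qquad\delta=\lambda s^2,\qquad
\tilde u_\lambda=T_s\big(u_\lambda+\lambda^{-1}c_\Omega\big),\qquad
h_\lambda=k_s/\delta .
\]
By \eqref{eq:scale} and $\alpha+q=2$, problem $(\lambda,\Omega_\lambda)$
becomes
\begin{equation}\label{eq:fixed}
\begin{cases}
G[\tilde u_\lambda]+\delta(\tilde u_\lambda+h_\lambda)\le0&\text{in }\Omega,\\
G[\tilde u_\lambda]+\delta(\tilde u_\lambda+h_\lambda)\ge0&\text{on }\Ob.
\end{cases}
\end{equation}
By \eqref{eq:k} and $(\mathcal A_2)$, $h_\lambda\to\gamma k$ uniformly. By
\eqref{eq:integrand}, condition \eqref{eq:E} says that
$\langle\mu,w+\gamma k\rangle\le0$ for all $\mu\in\cM(\Omega)$.

\begin{proof}[Proof of Theorem~\ref{thm:discount}]
We show that $\tilde u_\lambda$ has uniform limit points, and that each of them
is the largest element of $\cE^\gamma$.

\medskip\noindent\textbf{Step 1.} \emph{For small $\lambda$, the functions
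$\tilde u_\lambda$ are equicontinuous and uniformly bounded.}

Testing the second line of \eqref{eq:fixed} with $\varphi=0$ at a minimum point
of $\tilde u_\lambda$ gives $\delta\tilde u_\lambda\ge-C$ on $\Ob$. The first
line then gives $F[\tilde u_\lambda]\le M$ with $M$ independent of $\lambda$.
By Lemma~\ref{lem:holder}, the $\tilde u_\lambda$ have a common H\"older
constant. Next,
\begin{equation}\label{eq:zero}
\Lambda\big(\delta(\tilde u_\lambda+h_\lambda)\big)=0.
\end{equation}
Indeed, ``$\le$'' follows from the first line of \eqref{eq:fixed}, and
``$\ge$'' follows by testing the second line with an arbitrary
$\varphi\in\rC^2(\Ob)$ at a minimum point of $\tilde u_\lambda-\varphi$. By
\eqref{eq:props},
$\min(\tilde u_\lambda+h_\lambda)\le0\le\max(\tilde u_\lambda+h_\lambda)$.
Together with the H\"older bound, this bounds $\|\tilde u_\lambda\|$.

\medskip\noindent\textbf{Step 2.} \emph{If $\tilde u_{\lambda_j}\to u$
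uniformly with $\lambda_j\to0^+$, then $u$ solves $(0,\Omega)$ and
$u\in\cE^\gamma$.}

The first claim is the stability of the viscosity inequalities
\eqref{eq:fixed} under uniform convergence. By \eqref{eq:M} and
\eqref{eq:zero}, $\langle\mu,\tilde u_\lambda+h_\lambda\rangle\le0$ for every
$\mu\in\cM(\Omega)$. In the limit, $\langle\mu,u+\gamma k\rangle\le0$.

\medskip\noindent\textbf{Step 3.} \emph{Such a limit $u$ satisfies $u\ge w$ for
every $w\in\cE^\gamma$.}

Fix $\eta>0$. By Proposition~\ref{prop:dual} there is $t>0$ with
$\Lambda(t(w+\gamma k))<t\eta$. So, by \eqref{eq:Lambda}, some
$\psi\in\rC^2(\Ob)$ satisfies
\[
G[\psi]\le t(\eta-w-\gamma k)\qquad\text{on }\Ob.
\]
Since $G[w]\le0$ in $\Omega$, Lemma~\ref{lem:smooth} gives
$w_\lambda\in\rC^2(\Ob)$ with $\|w_\lambda-w\|\le\delta\eta$ and
$G[w_\lambda]\le\delta\eta$. For $\delta<t$ set
\[
\varphi_\lambda=\Big(1-\frac\delta t\Big)w_\lambda+\frac\delta t\,\psi .
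\]
Then $\varphi_\lambda\to w$ uniformly as $\lambda\to0^+$, and
$G[\varphi_\lambda]\le\delta(2\eta-w-\gamma k)$ on $\Ob$ by convexity. At a
minimum point of $\tilde u_\lambda-\varphi_\lambda$, the second line of
\eqref{eq:fixed} yields
\[
0\le\delta^{-1}G[\varphi_\lambda]+\tilde u_\lambda+h_\lambda
\le(\tilde u_\lambda-w)+(h_\lambda-\gamma k)+2\eta .
\]
Consequently
\[
\tilde u_\lambda-w\ge-2\eta-\|h_\lambda-\gamma k\|-2\|\varphi_\lambda-w\|
\qquad\text{on }\Ob.
\]
Letting $\lambda=\lambda_j\to0^+$ and then $\eta\to0$, we obtain $u\ge w$.

\medskip
By the Arzel\`a--Ascoli theorem and the three steps, $\cE^\gamma$ has a largest
element $u^\gamma$, this element solves $(0,\Omega)$, and
$\tilde u_\lambda\to u^\gamma$ uniformly. Finally,
$u_\lambda(sx)+\lambda^{-1}c_\Omega=s^\alpha\tilde u_\lambda(x)$ and $s\to1$.
\end{proof}

\section{The one-sided derivatives of the additive eigenvalue}
\label{sec:derivative}

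\begin{proof}[Proof of Theorem~\ref{thm:derivative}]
Let $s=1+\lambda$. By \eqref{eq:scale}, $G[u]\le a$ in $s\Omega$ if and only if
$G[T_su]+k_s\le s^qa$ in $\Omega$. Taking the infimum of the admissible $a$
gives the exact formula
\begin{equation}\label{eq:exact}
(1+\lambda)^q\big(c(\lambda)-c(0)\big)=\Lambda(k_{1+\lambda}).
\end{equation}
By \eqref{eq:k} and \eqref{eq:props}, the right-hand side equals
$\Lambda(\lambda k)+o(|\lambda|)$. Divide by $\lambda$ and apply
Proposition~\ref{prop:dual} to $k$ and to $-k$:
\[
c'_+(0)=\max_{\mu\in\cM(\Omega)}\langle\mu,k\rangle,\qquad
c'_-(0)=-\max_{\mu\in\cM(\Omega)}\langle\mu,-k\rangle
=\min_{\mu\in\cM(\Omega)}\langle\mu,k\rangle.
\]
In view of \eqref{eq:integrand}, these are the stated formulas.
\end{proof}

\section{Remarks on the eigenvalue map and on Mather measures}
\label{sec:remarks}

\subsection{Two consequences}
Theorems 1.4 and 1.5 of \cite{BKT} follow at once. If $c'(0)$ exists, then
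$\langle\mu,k\rangle=c'(0)$ for all $\mu\in\cM(\Omega)$. Hence
$\cE^\gamma=\cE^0-\gamma c'(0)$, and so $u^\gamma=u^0-\gamma c'(0)$. If $f$ is
constant, then so is $k_s$, and \eqref{eq:exact} gives
$c(\lambda)+f=(1+\lambda)^{-q}(c(0)+f)$, which is smooth in $\lambda$. We do
not address the question, raised in \cite{BKT}, whether $c$ is differentiable
everywhere for general $f$.

\subsection{Holonomic measures}
Definition~\ref{def:M} constrains only the $x$-marginal of $\mu$ and the number
$\langle\mu,L\rangle$. This freedom, also used in \cite[Lemma 2.3]{IMT2}, is
why a constant velocity sufficed in Proposition~\ref{prop:dual}. The theorems
do not depend on it. Following \cite{Gomes}, call a probability measure $\nu$
on $\Ob\times\R^n$ \emph{holonomic} if $\langle\nu,|v|^q\rangle<\infty$ and
$\langle\nu,v\cdot D\varphi-\varepsilon\Delta\varphi\rangle=0$ for all
$\varphi\in\rC^2(\Ob)$. Both theorems remain true if $\cM(\Omega)$ is replaced
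by the set of holonomic measures that minimize $\langle\nu,L\rangle$. By
\eqref{eq:integrand}, it is enough to check that these minimizers lie in
$\cM(\Omega)$ and realize every $x$-marginal that occurs in $\cM(\Omega)$.

If $\nu$ is holonomic, integrating
$G[\varphi]\ge v\cdot D\varphi-\varepsilon\Delta\varphi-L-c_\Omega$ and using
\eqref{eq:Lambda} gives
$\langle\nu,h\rangle\le\Lambda(h)+\langle\nu,L+c_\Omega\rangle$ for all $h$.
Thus $\langle\nu,L\rangle\ge-c_\Omega$, and $\nu\in\cM(\Omega)$ in case of
equality. Conversely, let $\mu\in\cM(\Omega)$ have $x$-marginal $m$, and put
$A=\langle\mu,|v|^q\rangle^{1/q}$, so that $-m(g)=C_pA^q$. Since
$\Lambda(-G[t\varphi])\le0$, \eqref{eq:M} gives
\[
t\varepsilon\int\Delta\varphi\,dm\le|t|^p\|D\varphi\|_{L^p(m)}^p+C_pA^q
\qquad\text{for all }t\in\R.
\]
Optimizing in $t$, we get
$|\varepsilon\int\Delta\varphi\,dm|\le A\|D\varphi\|_{L^p(m)}$. By the
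Hahn--Banach theorem there is a vector field $b$ with $\|b\|_{L^q(m)}\le A$ and
$\int b\cdot D\varphi\,dm=\varepsilon\int\Delta\varphi\,dm$ for all $\varphi$.
The image $\nu$ of $m$ under $x\mapsto(x,b(x))$ is holonomic and
$\langle\nu,L\rangle\le\langle\mu,L\rangle=-c_\Omega$, so it is a minimizer
with marginal $m$.

\appendix
\section{The H\"older estimate for subsolutions}\label{app}

We adapt the barrier argument of \cite{CLP,Barles} to the geometry
\eqref{eq:ball}.

\begin{proof}[Proof of Lemma~\ref{lem:holder}]
By Lemma~\ref{lem:smooth} we may assume, after increasing $M$, that
$u\in\rC^2(\Ob)$. Let $B(y,R)\subset\Omega$ with $R\le\kappa$, and set
\[
\beta(x)=\varrho^\alpha+R^\alpha-(R-\varrho)^\alpha\le2\varrho^\alpha,\qquad
\varrho=|x-y|,\qquad d=\min\{\varrho,R-\varrho\}.
\]
For $0<\varrho<R$ we have $|D\beta|\ge\alpha d^{\alpha-1}$ and
$\Delta\beta\le2nd^{\alpha-2}$. Hence
\[
F[K\beta]\ge\big((K\alpha)^p-2n\varepsilon K\big)d^{-q}>M
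\]
for a large $K$ depending only on $n,p,\varepsilon,\kappa,M$. So the maximum of
$u-K\beta$ over $\overline{B(y,R)}$ is not attained where $0<\varrho<R$. It is
not attained at $\varrho=R$ either, because the radial derivative of $\beta$
tends to $+\infty$ there. It is therefore attained at $y$, which gives
$u(x)-u(y)\le2K|x-y|^\alpha$ on the closed ball. By \eqref{eq:ball}, for
$0<t<1$,
\begin{equation}\label{eq:local}
|u(x)-u(y)|\le2K|x-y|^\alpha\qquad
\text{if }x,y\in(1-t)\Ob\text{ and }|x-y|\le\kappa t.
\end{equation}

Let $R_0=\max_{\Ob}|x|$ and $\theta=R_0/(R_0+\kappa)$. For $x\in\Ob$ put
$x_j=(1-t\theta^j)x$. The points $x_j$ and $x_{j+1}$ lie in
$(1-t\theta^{j+1})\Ob$, at distance at most $\kappa t\theta^{j+1}$ from each
other. Summing \eqref{eq:local} over $j\ge0$ gives
\begin{equation}\label{eq:ray}
|u(x)-u((1-t)x)|\le Ct^\alpha .
\end{equation}
Now let $x,y\in\Ob$. If $0<|x-y|<\kappa$, take $t=|x-y|/\kappa$, apply
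\eqref{eq:ray} at $x$ and at $y$, and apply \eqref{eq:local} to $(1-t)x$ and
$(1-t)y$. If $|x-y|\ge\kappa$, use the bound $\|u-u(0)\|\le C$, which follows
from \eqref{eq:ray} as $t\to1$.
\end{proof}

\end{document}
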